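# A short proof of the generic lower bound for magnetic double-well tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman, Shapiro and Weinstein proved that the eigenvalue splitting and the hopping coefficient of a magnetic double well are at least $\exp(-\lambda^{1+\varepsilon})$ for all couplings $\lambda$ outside a set of density zero. We give a short, self-contained proof of all three parts of their theorem. The analytic continuation in $\lambda$, which is the main difficulty, follows from an energy inequality, a compactness argument and a resolvent identity. The proof needs no smoothness of the potential and no large separation of the wells.

## 1. Introduction

### 1.1 The theorem

Let $P=-i\nabla$, $x^\perp=(-x_2,x_1)$ and $d=(d_1,0)$. For $\lambda>0$ and $b\ge0$, consider on $L^2(\mathbb R^2)$ the operators

$$h=\left(P-\tfrac12b\lambda x^\perp\right)^2+\lambda^2v(x),\qquad H=\left(P-\tfrac12b\lambda x^\perp\right)^2+\lambda^2v(x+d)+\lambda^2v(x-d).$$

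Let $\varphi$ be the normalized ground state of $h$, and let $E_0\le E_1$ be the two lowest eigenvalues of $H$. The *splitting* and the *hopping coefficient* are

$$\Delta(\lambda)=E_1-E_0,\qquad \rho(\lambda)=\lambda^2\int\overline{\varphi(x+d)}\,v(x+d)\,e^{ib\lambda d_1x_2}\,\varphi(x-d)\,dx .$$

**Hypothesis (H).** The function $v:\mathbb R^2\to[-1,0]$ is measurable and vanishes for $|x|\ge a$. There are a positive definite quadratic form $Q$ and a constant $c_v>0$ such that

$$1+v(x)=Q(x)+o(|x|^2)\ \text{ as }x\to0,\qquad 1+v(x)\ge c_v\min(|x|^2,1)\ \text{ for all }x.$$

By Taylor's theorem, (H) holds for every $C^2$ function $v:\mathbb R^2\to[-1,0]$ that is supported in $\{|x|<a\}$ and has a unique, nondegenerate global minimum $v(0)=-1$.

**Theorem.** *Assume (H) and $d_1>a$, and fix $\varepsilon>0$. There are positive constants $b_\varepsilon,\Lambda_\varepsilon,C$, depending only on $v,d,\varepsilon$, such that the following statements hold for every $b\in(0,b_\varepsilon)$.*

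1. *There is a set $Z\subset(0,\infty)$ of density zero, meaning $|Z\cap[0,M]|=o(M)$, such that*
$$|\rho(\lambda)|\ge e^{-\lambda^{1+\varepsilon}}\quad\text{and}\quad\Delta(\lambda)\ge e^{-\lambda^{1+\varepsilon}}\qquad\text{for all }\lambda\in(0,\infty)\setminus Z.$$

2. *The points $\lambda_k\ge\Lambda_\varepsilon$ at which $\rho$ or $\Delta$ vanishes form a discrete subset of $Z$, and $\sum_k\lambda_k^{-1-\varepsilon}<\infty$.*

3. *For all $L\ge\Lambda_\varepsilon$,*
$$\frac1L\int_L^{2L}-\log|\rho(\lambda)|\,d\lambda\le CL^{1+\varepsilon},\qquad \frac1L\int_L^{2L}-\log\Delta(\lambda)\,d\lambda\le CL^{1+\varepsilon}.$$

### 1.2 Previous work

For $v\in C^3$ and $d_1/a$ sufficiently large, this is Theorem 1.1 of Fefferman, Shapiro and Weinstein [1]. To my knowledge, theirs is the only previous proof.

Lower bounds for all large $\lambda$ are known for radial wells [2, 3, 4]. Helffer and Sjöstrand [5] obtained tunneling asymptotics for weak fields under analyticity assumptions. For nonradial wells tunneling can vanish exactly [6]. For a fixed inversion-symmetric double well it can even vanish at infinitely many $\lambda$ [7].

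The recent paper [8] proves a generic lower bound in a different limit, $d_1\to\infty$ with $\lambda$ fixed. No continuation in $\lambda$ is needed there, and the result does not give the theorem above.

### 1.3 What is new

We keep the overall plan of [1]: continue a cut-off resolvent to a sector in $\lambda$, obtain a nonzero value at one point by perturbing from $b=0$, and apply the Blaschke factorization. The idea of correcting a local inverse by the Landau resolvent also comes from [1]. The cut-off is necessary, because the full resolvent has no such continuation [1, 9].

The continuation occupies most of [1]. It uses:

- a six-region analysis of the heat kernel of the anisotropic magnetic oscillator;
- pseudodifferential parametrices on a growing number of dyadic annuli, followed by patching over ranges of $|\lambda|$;
- estimates for Tricomi's function;
- a second construction for the double well, with unbounded complex magnetic translations;
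- quantitative quasimode and Gram matrix estimates.

We need none of these. Three observations replace them.

**The Landau gauge vanishes at both wells.** In this gauge, integration by parts gives an energy inequality on a fixed disc for complex $\lambda$. It applies equally to one well and to two.

**Compactness gives the resolvent bound.** We let $|\lambda|\to\infty$ and $b\to0$ together. The only limiting operator is then the *nonmagnetic* harmonic oscillator, rotated by a complex phase.

**One fixed test vector suffices.** We need only holomorphic functions that are dominated by $|\rho|$ and $\Delta^2$ on the real axis and are nonzero at one point. A matrix element and a $2\times2$ determinant of spectral moments provide them.

The weaker hypotheses on $v$ and $d_1$ are a by-product. In particular, the regularity of $v$ can be relaxed, as was asked in [1]. We do not improve the exponent $1+\varepsilon$ or remove the smallness of $b$.

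Section 3 is a qualitative form of the harmonic approximation [10]. The rotated oscillator is classical [11], and related resolvent bounds for smooth non-self-adjoint symbols are proved microlocally in [12, 13]. We prove directly what we need.

### 1.4 Standard facts

Inner products are linear in the second argument. Apart from textbook functional and complex analysis, we use the following facts.

**(F1)** [14] For $B\ge0$, the operator $L_B=(P_1+Bx_2)^2+P_2^2\ge0$ is essentially self-adjoint on $C_c^\infty(\mathbb R^2)$. Its domain lies in $H^2_{\rm loc}$, and bounded compactly supported potentials are relatively compact with respect to it. Its heat kernel is given by Mehler's formula, read as a limit when $B=0$:

$$e^{-tL_B}(x,y)=\frac{B}{4\pi\sinh Bt}\exp\left(-\frac{B|x-y|^2}{4\tanh Bt}-\frac{iB}2(x_1-y_1)(x_2+y_2)\right).$$

**(F2)** [15, §XIII.12] Let $U$ be real and bounded. If the bottom of the spectrum of $P^2+U$ is an eigenvalue, then it is simple and has a strictly positive eigenfunction.

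**(F3)** The oscillator $P^2+Q$ has eigenvalues $0<\nu_0<\nu_1\le\nu_2\le\cdots$. Its eigenfunctions, the Hermite functions $\eta_j$, are polynomials times $\eta_0=e^{-q}$, where $q$ is a positive definite quadratic form. These polynomials span the space of all polynomials.

## 2. Gauge, scaling and notation

We treat the single and double wells together. Let either

$$V=v,\quad\Sigma=\{0\},\qquad\text{or}\qquad V=v(\cdot+d)+v(\cdot-d),\quad\Sigma=\{-d,d\}.$$

Put $N=\#\Sigma$ and $W=1+V$, and define

$$T=\lambda^{-1}L_{b\lambda}+\lambda W=\lambda^{-1}P^2+2bx_2P_1+\lambda\,(b^2x_2^2+W).\tag{1}$$

For real $\lambda>0$, conjugation by $e^{ib\lambda x_1x_2/2}$ takes $\lambda^{-1}h+\lambda$, or respectively $\lambda^{-1}H+\lambda$, to $T$. If we write $\varphi=e^{ib\lambda x_1x_2/2}\phi$, the three phases in the definition of $\rho$ cancel. Thus

$$\rho=\lambda^2\langle\phi,S\phi\rangle,\qquad (Su)(x):=v(x)\,u(x-2d).\tag{2}$$

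For such $\lambda$ we have $T\ge0$ and $T_0:=T-\lambda V\ge\lambda$. By (F1), the spectrum of $T$ below $\lambda$ is discrete. For complex $\lambda$, the symbol $T$ denotes only the differential expression on the right of (1).

Fix $r\in(\nu_0,\nu_1)$, and put

$$\kappa=1+\tfrac12\min(\varepsilon,1),\qquad\theta=\frac{\pi}{2\kappa},\qquad\gamma=\cos\theta>0.$$

Our parameter set is

$$\Omega_\Lambda=\{(\lambda,b):\ |\lambda|>\Lambda,\ |\arg\lambda|<\theta,\ 0\le b\le1/\Lambda\}.$$

The number $\Lambda>\max(1,r)$ will be increased finitely many times. This shrinks $\Omega_\Lambda$, so earlier estimates remain valid. All constants depend only on $v,d,\varepsilon$.

A scalar- or operator-valued function on $\Omega_\Lambda$, or on $\Omega_\Lambda\times\{|\mu|=r\}$, is called **regular** if it is bounded, jointly norm-continuous, and holomorphic in $\lambda$. Regularity is preserved by sums, products, uniform limits and integration in $\mu$.

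Finally, let

$$R=a+2d_1,\qquad K=\{|x|<R\},\qquad D=\{|x|<R+2\}.$$

Then $V=1_KV$ and $S=1_KS1_K$. The wells are disjoint and $\Sigma$ lies on the line $x_2=0$. Hence (H) gives

$$W(x)\ge c_v\min\left(\operatorname{dist}(x,\Sigma)^2,1\right)\ \text{ on }\mathbb R^2,\qquad x_2^2\le C_0^2\,W(x)\ \text{ on }D.\tag{3}$$

The second inequality is the reason for the choice of gauge. We will use the energy

$$\mathcal E_\lambda(u)=|\lambda|^{-1}\int_D|\nabla u|^2+|\lambda|\int_{\mathbb R^2}W|u|^2.$$

## 3. Concentration at the wells

**Lemma 1.** *Let $|\lambda_n|\to\infty$, $|\arg\lambda_n|<\theta$, $b_n\to0$ and $|\mu_n|\le r$. Write $T^{(n)}$ for (1) at $(\lambda_n,b_n)$. Suppose that $u_n\in L^2(\mathbb R^2)$ are unit vectors with $u_n|_D\in H^2(D)$, and that*

$$\sup_n\mathcal E_{\lambda_n}(u_n)<\infty,\qquad\|(T^{(n)}-\mu_n)u_n\|_{L^2(D)}\to0.$$

*Then $\mu_n\to\nu_0$. If the $\lambda_n$ are real, then in addition the distance from $u_n$ to the span of the $N$ Gaussians $e^{-\lambda_nq(x-p)}$, $p\in\Sigma$, tends to zero.*

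*Proof.* The hypotheses pass to subsequences, so it suffices to prove the conclusions along a subsequence. Write $\lambda_n=\ell_n\omega_n$ with $\ell_n=|\lambda_n|$. For $p\in\Sigma$, set

$$U_{n,p}(y)=\ell_n^{-1/2}\,u_n(p+\ell_n^{-1/2}y).$$

These are unit vectors in $L^2(\mathbb R^2)$. By the energy bound they are eventually bounded in $H^1$ of each fixed disc. By Rellich's theorem we may assume that $U_{n,p}\to U_p$ in $L^2_{\rm loc}$, with $U_p\in L^2(\mathbb R^2)$. We may also assume that $\omega_n\to\omega$ and $\mu_n\to\mu$. Note that $\operatorname{Re}\omega\ge\gamma$.

By (3) and the energy bound,

$$\int_{\operatorname{dist}(x,\Sigma)\ge M\ell_n^{-1/2}}|u_n|^2=O(M^{-2})\qquad\text{uniformly for }0<M\le\ell_n^{1/2}.\tag{4}$$

Taking $M$ large and fixed shows that at least one $U_p$ is nonzero.

Since $p_2=0$, in the variable $y$ the expression $T^{(n)}$ becomes

$$\omega_n^{-1}P^2+2b_ny_2P_1+\omega_n\left(b_n^2y_2^2+\ell_nW(p+\ell_n^{-1/2}y)\right).$$

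By (H), $\ell_nW(p+\ell_n^{-1/2}y)\to Q(y)$ locally uniformly. Passing to the limit in distributions gives

$$(\omega^{-1}P^2+\omega Q)\,U_p=\mu U_p.\tag{5}$$

The function $\eta_j(\sqrt\omega\,y)$ is a polynomial times $e^{-\omega q(y)}$, so it is a Schwartz function. It solves (5) with $\nu_j$ in place of $\mu$. Testing (5) against it yields

$$(\mu-\nu_j)\int U_p(y)\,\eta_j(\sqrt\omega\,y)\,dy=0\qquad\text{for all }j.$$

Suppose $\mu$ differs from every $\nu_j$. Then, by (F3), all moments of $U_pe^{-\omega q}$ vanish. The Fourier transform of this function is entire, so $U_p=0$ for every $p$, a contradiction. Thus $\mu$ is one of the $\nu_j$, and $|\mu|\le r$ forces $\mu=\nu_0$.

If the $\lambda_n$ are real, then $\omega=1$, and (5) gives $U_p=c_pe^{-q}$ for some constants $c_p$. Local convergence and (4) then imply that

$$u_n-\sum_{p\in\Sigma}c_p\lambda_n^{1/2}e^{-\lambda_nq(\cdot-p)}\to0\quad\text{in }L^2(\mathbb R^2).\qquad\blacksquare$$

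**Lemma 2.** *For $\Lambda$ large, the following statements hold on $\Omega_\Lambda$.*

**(a)** *For $|\mu|=r$, the map $T-\mu:H^2(D)\cap H_0^1(D)\to L^2(D)$ is invertible. Its inverse $\mathcal R$, viewed as an operator on $L^2(D)$, is regular.*

**(b)** *For real $\lambda$, the operator $T$ on $L^2(\mathbb R^2)$ has exactly $N$ eigenvalues in $[0,r]$, counted with multiplicity. All of them are less than $r$.*

*Proof.* (a) Let $u\in H^2(D)\cap H^1_0(D)$, extended by zero. We have $\operatorname{Re}\lambda^{\pm1}\ge\gamma|\lambda|^{\pm1}$. By (3), $2\|x_2u\|\,\|\nabla u\|\le C_0\,\mathcal E_\lambda(u)$. Integration by parts in (1) therefore gives

$$\operatorname{Re}\langle u,Tu\rangle_{L^2(D)}\ge(\gamma-C_0b)\,\mathcal E_\lambda(u).\tag{6}$$

We claim that, for some $n$, the bound $\|u\|\le n\|(T-\mu)u\|_{L^2(D)}$ holds for all such $u$, all $(\lambda,b)\in\Omega_n$ and all $|\mu|=r$. Otherwise there are $(\lambda_n,b_n)\in\Omega_n$, numbers $\mu_n$ with $|\mu_n|=r$, and unit vectors $u_n$ such that

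$$\|(T^{(n)}-\mu_n)u_n\|_{L^2(D)}<1/n.$$

By (6), the energies of the $u_n$ are bounded. Lemma 1 gives $\mu_n\to\nu_0$, which contradicts $|\mu_n|=r$. This proves the claim.

Now take $\Lambda\ge n$. The map $T-\mu$ is injective, and it is a compact perturbation of the isomorphism $\lambda^{-1}P^2:H^2(D)\cap H^1_0(D)\to L^2(D)$. By the Fredholm alternative it is invertible, and $\|\mathcal R\|_{L^2\to L^2}\le n$. As a bounded map between these two fixed spaces, $T-\mu$ is continuous in $(\lambda,b,\mu)$ and holomorphic in $\lambda$. Hence so is its inverse.

(b) Choose a unit vector $\eta\in C_c^\infty$ with $\langle\eta,(P^2+Q)\eta\rangle<r$. For large $\lambda$, the $N$ unit vectors $\lambda^{1/2}\eta(\lambda^{1/2}(x-p))$, $p\in\Sigma$, have disjoint supports. The expectation of $T$ in each of them tends to $\langle\eta,(P^2+Q)\eta\rangle$ as $\lambda\to\infty$ and $b\to0$. By min–max, $T$ has at least $N$ eigenvalues below $r$ once $\Lambda$ is large.

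For the opposite bound, note that a normalized eigenfunction $u$ with eigenvalue at most $r$ satisfies

$$\lambda^{-1}\|(P_1+b\lambda x_2)u\|^2+\lambda^{-1}\|P_2u\|^2+\lambda\int W|u|^2\le r.$$

By (3), this implies $\mathcal E_\lambda(u)\le2(1+C_0^2b^2)r$.

Suppose there were $N+1$ orthonormal eigenfunctions of this kind along a sequence with $\lambda_n\to\infty$ and $b_n\to0$. By Lemma 1, their distances to an $N$-dimensional space would all tend to zero. This is impossible, because the squared norms of their projections onto that space sum to at most $N$. $\blacksquare$

In particular, $\rho$ and $\Delta$ are well defined for $(\lambda,b)\in\Omega_\Lambda$ with $\lambda$ real. For these parameters, the circle $|\mu|=r$ lies in the resolvent set of $T$ and encloses exactly its $N$ lowest eigenvalues.

## 4. Continuation of the cut-off resolvent

We cannot simply replace the plane by the disc $D$, since an error of size $e^{-c\lambda}$ would exceed the lower bound we want. We use an exact identity instead.

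Fix $\chi\in C_c^\infty(D)$ with $\chi=1$ on $\{|x|\le R+1\}$. For real $\lambda>r$ and $|\mu|=r$, define

$$J=[T,\chi]\,(T_0-\mu)^{-1}1_K,$$

viewed as an operator on $L^2(D)$.

**Lemma 3.** *For $\Lambda$ large, $J$ extends to a regular function on $\Omega_\Lambda\times\{|\mu|=r\}$, and $\|J\|\le Ce^{-\gamma|\lambda|/8}$.*

*Proof.* Put $\sigma=b^{-1}\sinh bs$ and $\tau=b^{-1}\tanh bs$, both equal to $s$ when $b=0$. By (F1), for real $\lambda$ the operator $(T_0-\mu)^{-1}=\int_0^\infty e^{\mu s}e^{-sT_0}\,ds$ has kernel

$$\frac\lambda{4\pi}\int_0^\infty e^{\mu s-\lambda\Phi}\,\frac{ds}\sigma,\qquad \Phi=s+\frac{|x-y|^2}{4\tau}+\frac{ib}2(x_1-y_1)(x_2+y_2).\tag{7}$$

The kernel of $J$ is obtained by restricting $y$ to $K$ and applying

$$[T,\chi]=2\lambda^{-1}(P\chi)\cdot P+\lambda^{-1}(P^2\chi)+2bx_2(P_1\chi)$$

in the variable $x$ under the integral sign. We use the same formula to define $J$ for complex $\lambda$. By the choice of $\chi$, only points $x,y\in D$ with $|x-y|\ge1$ occur.

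Let $\xi=s+1/(4\tau)$. Since $\tau\le s\le\sigma$, at these points we have

$$\xi\ge\max(1,s),\qquad \sigma^{-1}\le4\xi,\qquad|\nabla_x\Phi|\le C\xi.$$

For $\Lambda$ large we also have

$$\operatorname{Re}(\lambda\Phi-\mu s)\ge\gamma|\lambda|\xi-Cb|\lambda|-rs\ge\tfrac12\gamma|\lambda|\xi.$$

The integrand in the kernel of $J$ is therefore bounded by

$$C|\lambda|\,\xi^2e^{-\gamma|\lambda|\xi/2}\le Ce^{-\gamma|\lambda|\xi/4}\le Ce^{-\gamma|\lambda|/8}\,e^{-\gamma s/8}.$$

This justifies differentiation under the integral and gives the stated bound in Hilbert–Schmidt norm. The integrand is holomorphic in $\lambda$ and continuous in $(\lambda,b,\mu)$, including at $b=0$. Dominated convergence shows that $J$ is regular. $\blacksquare$

**Proposition 4.** *For $\Lambda$ large, $1_K(T-\mu)^{-1}1_K$ extends from real $\lambda$ to a regular function on $\Omega_\Lambda\times\{|\mu|=r\}$.*

*Proof.* Let $\lambda$ be real, let $f\in L^2(K)$, and put $u=(T-\mu)^{-1}f$. Since $V=V\chi$,

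$$u=(T_0-\mu)^{-1}(f-\lambda V\chi u),$$

and $f-\lambda V\chi u$ vanishes outside $K$. The function $\chi u\in H^2(D)\cap H^1_0(D)$ therefore satisfies

$$(T-\mu)\chi u=f+[T,\chi]u=f+J(f-\lambda V\chi u).$$

Applying $\mathcal R$ gives $(1+\lambda\mathcal RJV)\chi u=\mathcal R(1+J)f$.

By Lemmas 2 and 3, $\|\lambda\mathcal RJV\|\le\frac12$ throughout $\Omega_\Lambda\times\{|\mu|=r\}$ once $\Lambda$ is large. Hence, for real $\lambda$,

$$1_K(T-\mu)^{-1}1_K=1_K\,(1+\lambda\mathcal RJV)^{-1}\,\mathcal R\,(1+J)\,1_K.\tag{8}$$

By the Neumann series, the right side is defined and regular on all of $\Omega_\Lambda\times\{|\mu|=r\}$. $\blacksquare$

From now on, $\Lambda$ is fixed so that Lemma 2 and Proposition 4 hold for both choices of $V$.

## 5. Two scalar functions

Put $\lambda_*=2^{1/\kappa}\Lambda$.

**Proposition 5.** *There are regular scalar functions $F_1,F_2$ on $\Omega_\Lambda$, both nonzero at $(\lambda_*,0)$, such that for real $\lambda$*

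$$|F_1|\le|\rho|,\qquad|F_2|\le\Delta^2.$$

*Proof.* For $j=0,1,2$, use the extension from Proposition 4 to define the regular functions

$$\Pi_j=-\frac1{2\pi i}\oint_{|\mu|=r}\mu^j\,1_K(T-\mu)^{-1}1_K\,d\mu.$$

For real $\lambda$, let $e_0\le\dots\le e_{N-1}$ be the lowest eigenvalues of $T$, with orthonormal eigenfunctions $\psi_k$. By Lemma 2(b) and the spectral theorem,

$$\Pi_jf=\sum_{k=0}^{N-1}e_k^{\,j}\,\langle\psi_k,f\rangle\,1_K\psi_k\qquad(f\in L^2(K)).$$

Let $f\in L^2(K)$ be a unit vector, independent of $\lambda$ and $b$, to be chosen below.

For the single well, whose ground state is $\phi$, put $F_1=\langle f,\Pi_0S\Pi_0f\rangle$. For the double well, put $m_j=\langle f,\Pi_jf\rangle$ and $F_2=m_0m_2-m_1^2$. Both functions are regular.

For real $\lambda$, we use (2), $S=1_KS1_K$ and $\Delta=\lambda(e_1-e_0)$ to obtain

$$F_1=|\langle\phi,f\rangle|^2\,\frac{\rho}{\lambda^2},\qquad F_2=|\langle\psi_0,f\rangle|^2\,|\langle\psi_1,f\rangle|^2\,\frac{\Delta^2}{\lambda^2},\tag{9}$$

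where $\psi_0,\psi_1$ belong to the double well. Since $\lambda>1$, the two inequalities follow.

It remains to choose $f$. Take $(\lambda,b)=(\lambda_*,0)$. By (F2), $\Delta>0$ and we may take $\phi>0$. Since $v\le0$ everywhere and $v<0$ near the origin, (2) gives $\rho<0$.

None of $\phi,\psi_0,\psi_1$ vanishes identically on $K$. If one did, it would be an eigenfunction of $T_0$ with eigenvalue below $r$, whereas $T_0\ge\lambda_*>r$. The space $L^2(K)$ is not a union of three hyperplanes, so we can choose $f$ orthogonal to none of these three functions. By (9), $F_1$ and $F_2$ are then nonzero at $(\lambda_*,0)$. $\blacksquare$

For the integrals below, note that $\rho$ and $\Delta$ are Borel functions of $\lambda>\Lambda$. Indeed, $\rho=\lambda^2\operatorname{tr}(S\Pi_0)$ is continuous, and each $e_k$ is upper semicontinuous by min–max.

## 6. Proof of the theorem

The last ingredient is classical function theory, used in the same way in [1]. We include a proof.

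**Lemma 6.** *Let $F$ be holomorphic on $\{\operatorname{Re}\zeta>0\}$, with $|F|\le1$ and $|F(1)|\ge e^{-\beta}$. Then its zeros $t_k\in[1,\infty)$ satisfy $\sum_k1/t_k\le\beta$. Moreover, with an absolute constant $C$,*

$$\int_X^{8X}-\log|F(t)|\,dt\le C\beta X^2\qquad(X\ge1).$$

*Proof.* The Blaschke factorization [16, Theorem 17.9], transferred to the half-plane, gives for $t>0$

$$-\log|F(t)|=u(t)+\sum_zG_z(t),\qquad G_z(t)=\log\left|\frac{t+\bar z}{t-z}\right|=\operatorname{artanh}\frac{2t\operatorname{Re}z}{t^2+|z|^2}.$$

Here $z$ runs over the zeros of $F$ with multiplicity, and $u$ is a nonnegative harmonic function on the half-plane.

All the terms are nonnegative, and their sum at $t=1$ is at most $\beta$. The inequality

$$G_z(1)\ge\frac{2\operatorname{Re}z}{1+|z|^2}$$

gives the assertion about zeros. For the integral, it suffices to bound the integral of each term by $CX^2$ times its value at $1$. For $u$, this follows from Harnack's inequality $u(t)\le t\,u(1)$, valid for $t\ge1$.

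For $G_z$, convexity of $\operatorname{artanh}$ on $[0,1)$ gives

$$G_z(t)\le\frac{\operatorname{Re}z}{|z|}\,G_1\!\left(\frac t{|z|}\right),\qquad G_1(s)=\log\left|\frac{s+1}{s-1}\right|.$$

The function $G_1$ is locally integrable, is $O(s)$ at $0$, and is $O(1/s)$ at infinity. Thus $\int_Y^{8Y}G_1\le C\min(Y^2,1)$ for all $Y>0$. Consequently,

$$\int_X^{8X}G_z\le C\operatorname{Re}z\,\min\left(\frac{X^2}{|z|^2},1\right)\le CX^2\,\frac{2\operatorname{Re}z}{1+|z|^2}\le CX^2G_z(1).\qquad\blacksquare$$

*Proof of the theorem.* Dividing $F_1$ and $F_2$ by a constant at least $1$, we may assume that $|F_1|,|F_2|\le1$ on $\Omega_\Lambda$. The conclusions of Proposition 5 still hold. By continuity, there are $b_\varepsilon\in(0,1/\Lambda]$ and $\beta<\infty$ such that

$$|F_j(\lambda_*,b)|\ge e^{-\beta}\qquad(j=1,2,\quad 0\le b<b_\varepsilon).$$

Put $\Lambda_\varepsilon=\lambda_*$, and fix $b\in(0,b_\varepsilon)$.

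The map $\lambda(\zeta)=\Lambda(1+\zeta)^{1/\kappa}$ sends the right half-plane into $\{|\lambda|>\Lambda,\ |\arg\lambda|<\theta\}$, and $\lambda(1)=\lambda_*$. Hence Lemma 6 applies to $\zeta\mapsto F_j(\lambda(\zeta),b)$.

**Averages.** Let $L\ge\lambda_*$ and $X=(L/\Lambda)^\kappa-1$, so that $1\le X\le L^\kappa$. Since $\kappa\le2$, the substitution $t=(\lambda/\Lambda)^\kappa-1$ maps $[L,2L]$ into $[X,8X]$. On this interval,

$$\frac{d\lambda}L\le\frac{2\,d\lambda}\lambda=\frac{2\,dt}{\kappa(1+t)}\le\frac{2\,dt}X.$$

Lemma 6 therefore gives

$$\frac1L\int_L^{2L}-\log|F_j(\lambda,b)|\,d\lambda\le C\beta L^\kappa.$$

For real $\lambda$ we have $|F_1|\le\min(1,|\rho|)$ and $|F_2|\le\min(1,\Delta^2)\le\min(1,\Delta)$. Writing $\log^+=\max(\log,0)$, we conclude that

$$\frac1L\int_L^{2L}\left(\log^+\frac1{|\rho|}+\log^+\frac1\Delta\right)d\lambda\le CL^\kappa\qquad(L\ge\lambda_*),\tag{10}$$

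with $C$ independent of $b$. Since $\kappa<1+\varepsilon$, this proves part 3.

**The exceptional set.** Define

$$Z=(0,\lambda_*)\cup\left\{\lambda\ge\lambda_*:\ \min\bigl(|\rho(\lambda)|,\Delta(\lambda)\bigr)<e^{-\lambda^{1+\varepsilon}}\right\}.$$

By (10) and Chebyshev's inequality, $|Z\cap[L,2L]|\le CL^{\kappa-\varepsilon}=o(L)$ as $L\to\infty$. Summing over dyadic intervals shows that $Z$ has density zero. This proves part 1.

**Zeros.** Every zero $\lambda_k\ge\lambda_*$ of $\rho$ or $\Delta$ lies in $Z$ and is a zero of $F_1(\cdot,b)$ or $F_2(\cdot,b)$. The corresponding point $t_k=(\lambda_k/\Lambda)^\kappa-1$ satisfies $1\le t_k\le\lambda_k^{1+\varepsilon}$. By Lemma 6,

$$\sum_k\lambda_k^{-1-\varepsilon}\le\sum_k\frac1{t_k}\le2\beta.$$

In particular, the zeros have no finite accumulation point. This proves part 2. $\blacksquare$
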